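\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.2cm]{geometry}

\begin{document}

\title{\LARGE\bf Entropies for contracting ensembles at the quasiperiodic
transition to chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how an ensemble of trajectories contracts under a critical
circle map with any irrational winding number. At every time $t$ the loss of
Gibbs entropy, and of each R\'enyi entropy of positive order below a sharp
threshold, is comparable to the least cost of writing $t$ as a signed
combination of closest-return times. The occupied volume therefore lies between
two negative powers of $t$ outside a sparse set of times, although no gaps form,
and it recovers infinitely often. For the golden mean and all other quadratic
irrationals we obtain the exact exponent of the Gibbs entropy at typical times.
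It is universal, it is given by two points of the multifractal spectrum, and it
fixes the dual Tsallis indexes of the ensemble.
\end{abstract}

\section{Introduction}

Boltzmann-Gibbs statistical mechanics presupposes a dynamics that spreads an
ensemble over the available configurations. The transitions to chaos in
one-dimensional maps allow the opposite behavior, contraction, to be followed in
detail. Yalcin, Velarde and Robledo \cite{yvr} proposed that this contraction is
described by two Tsallis indexes, $\alpha>1$ and $\alpha'=2-\alpha$, the second
of which makes an entropy grow linearly in time. They obtained the indexes from
individual trajectories. For the golden-mean route they used the critical
trajectory \cite{hsr} at the times $F_{2n}-1$, with $F_n$ the Fibonacci numbers.
They quoted $\alpha\simeq1.949$ and associated it with gaps that open in the
ensemble.

Direct studies of ensembles have left this route unresolved. De Moura, Tirnakli
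and Lyra \cite{mtl} counted occupied boxes numerically, found an intricate
pattern with no power law, and assigned the exponent zero to circle maps. For
period doubling, Grassberger \cite{grass} derived by a scaling argument the Gibbs
entropy $-(1/D_1-1)\ln t$, where $D_1$ is the information dimension. We know of
no corresponding law for the circle. Here we prove one, for the ensemble itself
and for every irrational winding number.

Let $f$ be an orientation-preserving $C^3$ homeomorphism of the circle of unit
length with a single critical point $c$. Near $c$ we assume
$f(x)=f(c)+\phi(x)|\phi(x)|^{z-1}$, where $z\ge3$ and $\phi$ is a $C^3$ local
diffeomorphism with $\phi(c)=0$. The map $x+\Omega-(2\pi)^{-1}\sin2\pi x$ has
$z=3$. The winding number $\omega=[a_1,a_2,\ldots]$ is irrational, with
convergents $P_n/Q_n$ and $Q_0=1$. An ensemble with any bounded initial density
$\rho_0$ has at time $t$ the density $\rho_t$ given by
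$\rho_t(f^tx)=\rho_0(x)/(f^t)'(x)$. Its R\'enyi and Gibbs entropies are
\begin{equation}
H_q(t)=\frac1{1-q}\ln\int\rho_t^q\,dx,\qquad H_1(t)=-\int\rho_t\ln\rho_t\,dx,
\end{equation}
and $W_q=e^{-H_q}$ is the factor by which it is contracted. With
$\ln_qx=(x^{1-q}-1)/(1-q)$, its Tsallis entropy has the dual forms
$S_q=\ln_q(1/W_q)=-\ln_{2-q}W_q$.

We assign to each time the cost
\begin{equation}
L(t)=\min\Big\{\sum_{n\ge0}\ln(1+|m_n|)\;:\;t=\sum_{n\ge0}m_nQ_n,\
m_n\in\mathbb Z\Big\}.
\end{equation}
Our first result is that for every $0<q<z/(z-1)$ there is a constant $C$ such
that
\begin{equation}
C^{-1}L(t)-C\le\ln W_q(t)\le C\,L(t)\qquad\mbox{for all }t\ge1.
\label{main}
\end{equation}
Our second result holds when $z$ is an odd integer and $\omega$ is a quadratic
irrational. Along a set of times of density one,
\begin{equation}
W_1(t)=t^{\kappa+o(1)},\qquad\kappa=\frac1{D_1}-\frac1{\alpha_{\rm top}}>0.
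\label{main2}
\end{equation}
Here $D_1$ is the information dimension of the invariant measure, and
$\alpha_{\rm top}$ locates the maximum of its multifractal spectrum. The exponent
$\kappa$ depends only on $\omega$ and $z$.

We begin with an expansion of the iteration time in signed digits, and then
express the known geometry of $f$ in matching terms. Next we prove
Eq.\ (\ref{main}). We then consider large partial quotients, where the map passes
near a tangent bifurcation and the ensemble has $\alpha=3/2$. Finally we prove
Eq.\ (\ref{main2}), which gives $\alpha=1+1/\kappa$ and $\alpha'=1-1/\kappa$.
Throughout, $X\asymp Y$ means $C^{-1}\le X/Y\le C$. Constants may depend on $f$,
$\|\rho_0\|_\infty$, the entropic order and fixed auxiliary parameters, but not on
the time, the position or the level $n$.

\section{Digits of the iteration time}

Write $\|\cdot\|$ for the distance to the nearest integer and
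$Q_n\omega-P_n=(-1)^n\delta_n$. We use the standard relations
$Q_{n+1}=a_{n+1}Q_n+Q_{n-1}$ with $Q_{-1}=0$,
$Q_nP_{n+1}-Q_{n+1}P_n=(-1)^n$, and
\begin{equation}
\delta_n<1/Q_{n+1},\quad\tfrac14\le a_{n+1}Q_n\delta_n\le1,\quad
Q_{n+2}\ge2Q_n,\quad\delta_{n+2}<\delta_n/2.
\label{cf}
\end{equation}
For $t\ge1$ let $\xi_n\in(-\frac12,\frac12)$ be congruent to $Q_nt\omega$ modulo
one, so that $\xi_{-1}=0$. Define
\begin{equation}
v_n=a_{n+1}|\xi_n|,\qquad b_n=(-1)^n(a_{n+1}\xi_n+\xi_{n-1}-\xi_{n+1}).
\end{equation}
The $b_n$ are integers by the recursion for $Q_n$. They are a signed variant of
the Ostrowski digits, and they satisfy
\begin{equation}
\big||b_n|-v_n\big|\le1,\qquad|b_n|\le v_{n-1}+v_n+v_{n+1},
\label{bv}
\end{equation}
where $v_{-1}=0$. The partial sums telescope,
\begin{equation}
t_n\equiv\sum_{k<n}b_kQ_k=(-1)^{n-1}(Q_n\xi_{n-1}-Q_{n-1}\xi_n).
\end{equation}
If $Q_n>2t$ then $\xi_k=t(Q_k\omega-P_k)$ for $k\ge n-1$, whence $t_n=t$ and
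$b_n=0$. In general $(-1)^{n-1}(P_n\xi_{n-1}-P_{n-1}\xi_n)$ is congruent to
$t\omega$ modulo one, and it differs from $t_n\omega$ by at most
$(\delta_n+\delta_{n-1})/2$. Therefore
\begin{equation}
|t_n|\le Q_n,\qquad\|(t-t_n)\omega\|\le\delta_{n-1}.
\label{trunc}
\end{equation}

These digits are optimal up to a constant:
\begin{equation}
L(t)\le B(t)\equiv\sum_n\ln(1+|b_n|)\le C\,L(t).
\label{LB}
\end{equation}
To see this, let $\Lambda(t)=\sum_n\ln(1+a_{n+1}\|Q_nt\omega\|)$. This function is
even and subadditive on the integers, and $B\le3\Lambda$ by Eq.\ (\ref{bv}). It
suffices to show $\Lambda(bQ_m)\le C\ln(1+b)$ for $b\ge1$. For $t=bQ_m$,
Eq.\ (\ref{cf}) gives
\[
v_n\le\min\{a_{n+1},\ bQ_{n+1}/Q_m,\ bQ_m/Q_n\}\le b.
\]
The levels with $Q_{n+1}\le Q_m/b$ or $Q_n\ge bQ_m$ contribute a bounded amount,
by comparison with geometric series. The other levels form a block, whose two
ends contribute at most $2\ln(1+b)$. Its interior has $O(\ln(1+b))$ levels, over
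which $\prod a_{n+1}\le b^2$. This proves Eq.\ (\ref{LB}).

Directly from the definition,
\begin{equation}
L(t)\le\ln(1+t),\qquad L(Q_n)\le\ln2,\qquad L(Q_n-1)\le2\ln2.
\label{Lsmall}
\end{equation}
Small costs are rare: for every $\eta>0$ there is $\epsilon>0$ such that
\begin{equation}
\#\{t\le T:L(t)\le\epsilon\ln T\}\le CT^\eta.
\label{rare}
\end{equation}
Indeed, a time $t\le T$ is determined by its first $N=O(\ln T)$ digits. Hence
\[
\sum_{t\le T}e^{-\sigma B(t)}\le\Big(1+2\sum_{k\ge2}k^{-\sigma}\Big)^N\le
CT^{\eta/2}
\]
for $\sigma$ large, and Markov's inequality with Eq.\ (\ref{LB}) gives
Eq.\ (\ref{rare}). For the golden mean $|b_n|\le1$, so $L(t)$ is comparable to
the least number of Fibonacci numbers that add up to $t$ when signs are allowed.

\section{Geometry of the critical circle map}

There is a homeomorphism $h$ with $h(fx)=h(x)+\omega$ and $h(c)=0$
\cite{yoccoz}. An arc $A$ has length $|A|$ and invariant measure $\mu(A)=|hA|$.
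The map $f$ preserves the distance $d(x,y)=\|h(x)-h(y)\|$, whereas $|x-y|$ and
``dist'' refer to ordinary length. Put $c_j=f^jc$. Any $Q_n$ consecutive points
of an orbit cut the circle into arcs of measure $\delta_{n-1}$ or
$\delta_{n-1}+\delta_n$. Let $\mathcal C_n$ be the partition into half-open cells
cut by $c_0,\ldots,c_{Q_n-1}$, and let $\ell_n(x)$ be the length of the cell that
contains $x$. We consider only levels $n\ge n_0$, with $n_0$ fixed and large.

We rely on three known facts, due to Herman, \'Swi\c{a}tek, Yoccoz and others;
see Ref.\ \cite{dfdm} (Lemmas 3.4 and 2.4, Section 4 and Appendix B) and
Ref.\ \cite{edf}.
\begin{itemize}
\item[(i)] $|f^{Q_n}x-x|\asymp|x-f^{-Q_n}x|$ for all $x$.
\item[(ii)] (Yoccoz's lemma.) Let $I_n$ be the arc from $c$ to $c_{Q_n}$ of
measure $\delta_n$. For $0\le i<Q_n$, the arc $f^iI_{n-1}$ consists of
$f^iI_{n+1}$ and $a_{n+1}$ consecutive arcs of measure $\delta_n$. The $k$-th of
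these has length $\asymp|f^iI_{n-1}|/\min(k,a_{n+1}+1-k)^2$.
\item[(iii)] (Koebe principle.) Let $M\subset M^*$ be arcs, with $f^j$ a
diffeomorphism on $M^*$ and $\sum_{i<j}|f^iM^*|$ bounded. If both components of
$f^j(M^*\setminus M)$ have length at least $C^{-1}|f^jM|$, then
$(f^j)'\asymp|f^jM|/|M|$ on $M$.
\end{itemize}

By (i), adjacent arcs of measure $\delta_{n-1}$ have comparable lengths. Covering
one arc by a bounded chain of such arcs gives, for each fixed $K$,
\begin{equation}
|A|\asymp\ell_n(x)\quad\mbox{if }\delta_{n-1}\le\mu(A)\le K\delta_{n-1}
\mbox{ and }d(x,A)\le K\delta_{n-1}.
\label{G1}
\end{equation}
A cell of $\mathcal C_{n+2}$ is a proper part of a cell of $\mathcal C_n$, so it
has a neighbor of comparable length within that cell. Thus
\begin{equation}
\ell_{n+2}(x)\le\lambda\ell_n(x)\quad\mbox{for some constant }\lambda<1.
\label{shrink}
\end{equation}
Each cell of $\mathcal C_n$ is an arc $f^iI_{n-1}$, possibly enlarged by an arc of
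measure $\delta_n$. So (ii) and Eq.\ (\ref{G1}) give
$\ell_{n+1}(x)/\ell_n(x)\asymp(1+d_n/\delta_n)^{-2}$, where $d_n$ is the
$d$-distance from $x$ to the nearest cell endpoint. Since $j\omega$ is within
$\delta_n$ of $jP_n/Q_n$ for $0\le j<Q_n$, we have
$d_n=\|Q_nh(x)\|/Q_n+O(\delta_n)$. With Eq.\ (\ref{cf}) this becomes
\begin{equation}
\frac{\ell_{n+1}(x)}{\ell_n(x)}\asymp u_n(x)^{-2},\qquad
u_n(x)=1+a_{n+1}\|Q_nh(x)\|.
\label{G2}
\end{equation}
The digits enter the geometry through the triangle inequalities
\begin{equation}
|u_n(f^tx)-u_n(x)|\le v_n\le u_n(x)+u_n(f^tx).
\label{tri}
\end{equation}

If $|j|\le Q_n$ then $u_m(c_j)\le2$ for all $m\ge n$. Hence, for such $j$ and each
fixed $k\ge0$,
\begin{equation}
\ell_{n+k}(c_j)\asymp\ell_n(c_j),\qquad
|x-c_j|\ge C^{-1}\ell_n(x)\ \mbox{ if }d(x,c_j)\ge\delta_{n+k}.
\label{G3}
\end{equation}
The second statement follows from Eq.\ (\ref{G1}) if $d(x,c_j)\ge\delta_{n-1}$.
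Otherwise both arcs joining $c_j$ to $x$ contain an arc of measure $\delta_{n+k}$
ending at $c_j$, whose length is $\asymp\ell_{n+k+1}(c_j)\asymp\ell_n(x)$.

We turn to derivatives. Let $\Gamma_j=\{c_{-i}:0\le i<j\}$ be the critical set of
$f^j$. We claim that for $0\le j\le Q_n$
\begin{equation}
(f^j)'(x)\asymp\frac{\ell_n(f^jx)}{\ell_n(x)}\,r(x)^{z-1},\qquad
r(x)=\min\Big\{1,\frac{{\rm dist}(x,\Gamma_j)}{\ell_n(x)}\Big\}.
\label{der}
\end{equation}
Take arcs $M\subset M^*$ centered at $x$ in the distance $d$, with measures
$\delta_{n-1}$ and $3\delta_{n-1}$. The arcs $f^iM^*$, $i<j$, cover each point at
most four times. Between the at most four times $i$ with $c\in f^iM^*$ we apply
(iii), whose last hypothesis holds by Eq.\ (\ref{G1}). At each of those times
$|f^iM|\asymp\ell_n(c)$ and $|f^{i+1}M|\asymp\ell_n(c)^z$. Multiplying the
factors gives
\[
(f^j)'(x)\asymp\frac{\ell_n(f^jx)}{\ell_n(x)}
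\prod_{i<j:\,c\in f^iM^*}\Big(\frac{|f^ix-c|}{\ell_n(c)}\Big)^{z-1}.
\]
If $d(x,c_{-i})\ge\delta_{n-1}/2$ for all $i<j$, then the product and $r(x)$ are
both $\asymp1$ by Eq.\ (\ref{G3}), which proves the claim in this case. Otherwise
exactly one $i$ violates the inequality. The case just proved then applies to
$f^i$ on the arc from $x$ to $c_{-i}$. It gives
$|f^ix-c|/\ell_n(c)\asymp|x-c_{-i}|/\ell_n(x)\asymp r(x)$, as required.

For any integer $j$ and real $s$ define
\begin{equation}
Y_n(j,s)=\sum_{\Delta\in\mathcal C_n}|\Delta|^{1-s}|f^j\Delta|^s
\asymp\int\Big(\frac{\ell_n(f^jx)}{\ell_n(x)}\Big)^sdx.
\label{Y}
\end{equation}
By Eq.\ (\ref{G3}), only a bounded number of points of $\Gamma_j$ can make $r$
small on a given cell. The average of $r^{(z-1)s}$ over the cell is therefore
$\asymp1$ when $(z-1)s>-1$, and
\begin{equation}
\int[(f^j)']^s\,dx\asymp Y_n(j,s),\qquad0\le j\le Q_n,\quad s>-\frac1{z-1},
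\label{int}
\end{equation}
uniformly for $s$ in compact sets. For $-Q_n\le j<0$, inversion of
Eq.\ (\ref{der}) gives $(f^j)'(x)\ge C^{-1}\ell_n(f^jx)/\ell_n(x)$. So when $s<0$
the upper bound in Eq.\ (\ref{int}) holds for these $j$ too.

\section{Phase space contraction for any winding number}

We first show that vanishing digits produce no contraction. Fix
$-1/(z-1)<s<0$ and omit $s$ from $Y_n$. Eqs.\ (\ref{G2}), (\ref{tri}) and
(\ref{bv}) give, at any level,
\begin{equation}
Y_{n+1}(t)\le C(1+v_n)^{2|s|}Y_n(t)\le C(2+|b_n|)^{2|s|}Y_n(t).
\label{onelevel}
\end{equation}
Suppose now that $b_k=0$ for $m\le k<n$, and put $j=t_m=t_n$. By
Eqs.\ (\ref{trunc}) and (\ref{G1}) we may replace $t$ by $j$ at both levels $m$
and $n$. Jensen's inequality on each cell, followed by Eq.\ (\ref{int}) at level
$m$, yields
\begin{equation}
Y_n(t)\asymp Y_n(j)\le\int[(f^j)']^s\,dx\le CY_m(j)\asymp Y_m(t).
\label{run}
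\end{equation}
A run of zeros thus costs one constant factor, whatever its length. In the last,
infinite run $j=t$, and Eq.\ (\ref{run}) bounds the integral itself. Also
$Y_{n_0}(t)\le C$ by Eq.\ (\ref{G1}). We apply Eq.\ (\ref{onelevel}) at each
nonzero digit and Eq.\ (\ref{run}) on each maximal run of zeros, and obtain
\begin{equation}
\int[(f^t)']^s\,dx\le Ce^{CB(t)}.
\label{upper}
\end{equation}

The converse requires that the effects of different digits do not cancel.
Following the idea of Kakutani's criterion for singular measures
\cite{kakutani}, we use the affinities $A_n=Y_n(t,\frac12)$. By the
Cauchy-Schwarz inequality,
\[
\int\sqrt{(f^t)'}\,dx\le A_{n+1}\le A_n\le1.
\]
On a cell $\Delta\in\mathcal C_m$ define two probabilities, $p(E)=|E|/|\Delta|$
and $\pi(E)=|f^tE|/|f^t\Delta|$. Then for $n>m$
\begin{equation}
\frac{A_n}{A_m}\le\max_{\Delta\in\mathcal C_m}\
\sum_{J\in\mathcal C_n,\,J\subset\Delta}\sqrt{p(J)\pi(J)}.
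\label{cond}
\end{equation}

Consider first a large $v_n$. Let $\Delta\in\mathcal C_n$, and let $x_J$ be the
left endpoint of a cell $J\in\mathcal C_{n+1}$ inside it. Put $u_J=u_n(x_J)$ and
$\tilde u_J=u_n(f^tx_J)$. By Eqs.\ (\ref{G1}) and (\ref{G2}),
\begin{equation}
p(J)\asymp u_J^{-2},\qquad\pi(J)\asymp\tilde u_J^{-2}.
\label{ppi}
\end{equation}
The lifted points $Q_nh(x_J)$ lie in an interval of length less than $2$ and are
at least $1/(4a_{n+1})$ apart. So each unit interval contains boundedly many of
the $u_J$, and likewise of the $\tilde u_J$. By Eq.\ (\ref{tri}), every $J$ has
$u_J\ge v_n/2$ or $\tilde u_J\ge v_n/2$. The cells of the first kind have total
$p$-probability at most $C/v_n$. Those of the second kind have total
$\pi$-probability at most $C/v_n$. Applying Cauchy-Schwarz to each kind in
Eq.\ (\ref{cond}) gives
\begin{equation}
A_{n+1}\le Cv_n^{-1/2}A_n.
\label{large}
\end{equation}

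This is useless when $v_n$ is of order one, as it always is for the golden mean.
We now show that there are constants $k$ and $\eta_0>0$ such that
\begin{equation}
A_{n+k}\le\sqrt{1-\eta_0^2}\,A_{n-k}\qquad
\mbox{if }v_n\ge\tfrac13\mbox{ and }n\ge n_0+k.
\label{moderate}
\end{equation}
The reason is that $f^t$ commutes with a return map but displaces its critical
points. Put $m=n-6$, $F=f^{Q_m}$ and $\Gamma=\Gamma_{Q_m}$. If
$\|(t-j)\omega\|<\delta_{n+6}$ for some $|j|\le Q_m$, then
\[
v_n\le a_{n+1}(Q_m\delta_n+Q_n\delta_{n+6})
\le\frac{Q_{n-6}}{Q_n}+\frac{Q_{n+1}}{Q_{n+7}}\le\frac14,
\]
contrary to the assumption. Hence $d(f^tw,\Gamma)\ge\delta_{m+12}$ for all
$w\in\Gamma$.

Let $\Delta$ be any cell of $\mathcal C_{m-6}$, with left endpoint $e$. Its
measure exceeds $8\delta_{m-1}$, and the gaps of $\Gamma$ have measure less than
$2\delta_{m-1}$. So there is $w\in\Gamma\cap\Delta$ with
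$2\delta_{m-1}\le d(w,e)\le4\delta_{m-1}$. Let $J$ be the cell of
$\mathcal C_{m+k}$ that contains $w$, where $k\ge17$. Every point of $f^tJ$ is at
$d$-distance at least $\delta_{m+14}$ from $\Gamma$. Moreover
$\ell_m(Fx)\asymp\ell_m(x)$ for all $x$. Eqs.\ (\ref{G3}) and (\ref{der}) then
give $F'\ge\eta_1$ on $f^tJ$, with $\eta_1>0$ independent of $k$. On $J$ itself,
$F'\le C(|J|/\ell_m(w))^{z-1}$. By Eq.\ (\ref{shrink}) we can fix $k$ so large
that this is at most $\eta_1/4$.

Both $J$ and $FJ$ lie in $\Delta$. Both are unions of cells of
$\mathcal C_{m+k+1}$, because $Q_{m+k}+Q_m\le Q_{m+k+1}$. Applying
Eq.\ (\ref{G3}) at the points $w$, $Fw$ and $e$, together with Eq.\ (\ref{G1}), we
find
\[
|J|\asymp|FJ|\asymp\ell_m(w)\asymp\ell_m(e)\asymp|\Delta|.
\]
Since $f^tF=Ff^t$, the two bounds on $F'$ say that
\[
\frac{\pi(FJ)}{\pi(J)}\ge\eta_1,\qquad\frac{p(FJ)}{p(J)}\le\frac{\eta_1}4.
\]
Consequently $\pi(FJ)\ge2p(FJ)$ or $\pi(J)\le p(J)/2$. In either case $p$ and
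$\pi$ differ by at least a constant $\eta_0>0$ on a union of cells of
$\mathcal C_{m+k+1}$. Two probabilities at total variation distance at least
$\eta_0$ have affinity at most $\sqrt{1-\eta_0^2}$. So Eq.\ (\ref{cond}) gives
$A_{m+k+1}\le\sqrt{1-\eta_0^2}\,A_{m-6}$, and Eq.\ (\ref{moderate}) follows by
monotonicity.

If $b_n\ne0$, then one of $v_{n-1},v_n,v_{n+1}$ is at least $\frac13$ by
Eq.\ (\ref{bv}). We use Eq.\ (\ref{large}) when $|b_n|$ exceeds a large constant
and Eq.\ (\ref{moderate}) otherwise. This gives
\[
\ln(A_{n-k-1}/A_{n+k+1})\ge C^{-1}\ln(1+|b_n|),\qquad n>n_0+k.
\]
On summing over $n$, each step $\ln(A_i/A_{i+1})$ is counted at most $2k+2$ times.
The finitely many omitted digits are bounded, since $|b_n|\le a_{n+1}+1$.
Therefore
\begin{equation}
\int\sqrt{(f^t)'}\,dx\le Ce^{-B(t)/C}.
\label{lower}
\end{equation}

We return to the ensemble, for which
$\int\rho_t^q\,dx\le\|\rho_0\|_\infty^q\int[(f^t)']^{1-q}\,dx$. Recall that $H_q$
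is nonincreasing in $q$. Eq.\ (\ref{upper}) gives $-H_q\le CB+C$ for
$1<q<z/(z-1)$, and hence for all smaller $q$. Eq.\ (\ref{lower}) gives
$-H_{1/2}\ge C^{-1}B-C$, and hence the same for all larger $q$. For $q<\frac12$,
H\"older's inequality gives $H_q\le qH_{1/2}/(1-q)$. With Eq.\ (\ref{LB}) and
$L\ge\ln2$, this completes the proof of Eq.\ (\ref{main}). The range of $q$ is
optimal. For $\rho_0=1$ and $t\ge1$ the density $\rho_t$ is everywhere positive,
so $H_0=0$, while $H_q=-\infty$ for $q\ge z/(z-1)$.

The same law holds for the volume that the ensemble occupies. Fix
$0<\varepsilon<1$, and let $V(t)$ be the least Lebesgue measure of a set that
carries a fraction $1-\varepsilon$ of it. For $1<q<z/(z-1)$,
\begin{equation}
(1-\varepsilon)^{q/(q-1)}e^{H_q}\le V\le\varepsilon^{-2}e^{H_{1/2}}.
\end{equation}
The first bound is H\"older's inequality. The second follows on taking the set
$\{\rho_t>\varepsilon^2e^{-H_{1/2}}\}$, whose complement has probability at most
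$\varepsilon$. By Eqs.\ (\ref{Lsmall}) and (\ref{rare}), for every $\eta>0$ there
is $C$ such that
\begin{equation}
t^{-C}\le V(t)\le t^{-1/C}
\label{power}
\end{equation}
for all but $O(T^\eta)$ of the times $t\le T$. The same is true of $1/W_q$. In
contrast, $V$ and $1/W_q$ are bounded away from zero along $t=Q_n$ and $t=Q_n-1$.

\section{Passage near a tangent bifurcation}

When $a_{n+1}$ is large, $f^{Q_n}$ is close to a tangent bifurcation, and the
contraction can be found up to a constant factor. Take $\rho_0=1$, $t=bQ_n$ with
$1\le b\le a_{n+1}/2$, and $-1/(z-1)<s<\frac12$. Then $t\le Q_{n+1}$,
$\|t\omega\|\le\delta_{n-1}$ and $b/4\le v_n\le b$. In particular
$|f^t\Delta|\asymp|\Delta|$ for $\Delta\in\mathcal C_n$, and Eqs.\ (\ref{int}) and
(\ref{ppi}) give
\[
\int[(f^t)']^s\,dx\asymp\sum_{\Delta\in\mathcal C_n}|\Delta|
\sum_{J\subset\Delta}u_J^{2s-2}\,\tilde u_J^{-2s}.
\]
The first cell of $\Delta$ has $u_J\le2$ and so $\tilde u_J\asymp b$. It
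contributes $\asymp b^{-2s}$ to the inner sum. For $s\le0$ the whole inner sum is
$O(b^{-2s})$, because $\tilde u_J\le(1+b)u_J$. For $s>0$, the terms with
$\tilde u_J\ge v_n/2$ total $O(b^{-2s})$. The other terms have $u_J\ge v_n/2$ and
total $O(b^{2s-2}\sum_{i\le b}i^{-2s})=O(b^{-1})$. Setting $s=1-q$, and using
monotonicity for $q=1$, we conclude that
\begin{equation}
W_q(bQ_n)\asymp b^2,\qquad\tfrac12<q<\frac z{z-1}.
\end{equation}
The quantity proportional to the elapsed time, for large $b$, is
$\ln_{1/2}W_q$. The ensemble therefore has $\alpha'=1/2$ and $\alpha=3/2$,
whereas a single trajectory at a quadratic tangency has $\alpha=2$ \cite{yvr}.

\section{Golden-mean route to chaos}

Time averages remove the dependence on the digits. Let
$Z_n(s)=\sum_{\Delta\in\mathcal C_n}|\Delta|^s$. Every cell contains at most two of
the points $f^tx$, $0\le t<Q_n$, and lies within $d$-distance $2\delta_{n-1}$ of
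one of them. So $\sum_{t<Q_n}\ell_n(f^tx)^s\asymp Z_n(s)$ for every $x$.
Eqs.\ (\ref{Y}) and (\ref{int}) then give, for any irrational $\omega$ and
$s>-1/(z-1)$, the factorization
\begin{equation}
\sum_{t<Q_n}\int[(f^t)']^s\,dx\asymp Z_n(s)\,Z_n(1-s).
\label{factor}
\end{equation}

From now on $z$ is odd, and $\omega$ is the golden mean or another quadratic
irrational. We need the scaling law
\begin{equation}
Z_n(s)\asymp Q_n^{\beta(s)},\qquad\beta\mbox{ real analytic},
\label{beta}
\end{equation}
uniformly for bounded $s$. For the golden mean, a regular and universal spectrum
was obtained from an expanding Markov map by Collet, Lebowitz and Porzio
\cite{clp}. We derive the form that we need along the same lines, using the
rigidity theorem of Guarino and de Melo \cite{gdm}. It states that two $C^3$
critical circle maps with the same odd order, and the same irrational winding
number with bounded partial quotients, are conjugate by a diffeomorphism with
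H\"older continuous derivative.

Let $\nu\ge4$ be an even eventual period of the $a_n$. Then
$\delta_{n+\nu}=\gamma\delta_n$ for large $n$, with a constant $\gamma<1$. For
large even $m$, take the arc from $c_{Q_{m+1}}$ to $c_{Q_{m+1}+Q_m}$ that contains
$c$, and glue its ends by $f^{Q_m}$. This is Lanford's construction
\cite{defaria}. The first-return map becomes a $C^3$ critical circle map of order
$z$, and in the coordinate $h/\delta_m$ it is the rotation by
$-\delta_{m+1}/\delta_m$. We apply the rigidity theorem to the maps of levels
$m+\nu$ and $m$. It shows that the map $\Phi$ defined near $c$ by
$h(\Phi x)=h(x)/\gamma$ is a diffeomorphism with H\"older continuous derivative.

Let $E_n$ be the arc from $c$ to $c_{-Q_n}$ of measure $\delta_n$. The arcs
$f^{-i}E_n$, $0\le i<Q_{n+1}$, and $f^{-i}E_{n+1}$, $0\le i<Q_n$, partition the
circle, and these partitions refine each other as $n$ grows. On each such closed
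arc $f^i$ is a diffeomorphism, because the arc contains no point of $\Gamma_i$.
Fix a new, larger $m$. On each arc of level $m+\nu$ inside $E_m\cup E_{m+1}$ set
$\Psi=\Phi\circ f^i$. This maps the arc onto $E_m$ or $E_{m+1}$ and multiplies
$\mu$ by $1/\gamma$. Both $E_m$ and $E_{m+1}$ contain arcs of both kinds, so
$\Psi$ is a Markov map whose subshift is mixing.

The cylinders of order $k$ of $\Psi$ have measure $\asymp\gamma^k$. By
Eq.\ (\ref{shrink}) their lengths decay exponentially, so $\ln\Psi'$ is H\"older
continuous on the subshift. Each cylinder therefore has length
$\asymp1/(\Psi^k)'$. By the Ruelle-Perron-Frobenius theorem \cite{ruelle}, the
$s$-th powers of these lengths have a sum $\asymp e^{k\Pi(s)}$, where the
pressure $\Pi(s)$ of $-s\ln\Psi'$ is real analytic. Pulling the cylinders back by
the finitely many diffeomorphisms $f^i$ of level $m$ partitions the whole circle
into arcs of measure $\asymp\gamma^k$. As the $a_n$ are bounded,
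Eqs.\ (\ref{G1}) and (\ref{G2}) show that the sum is $\asymp Z_n(s)$ whenever
$Q_n\asymp\gamma^{-k}$. This proves Eq.\ (\ref{beta}) with
$\beta=\Pi/\ln(1/\gamma)$. By rigidity again, $\beta$ depends only on $\omega$ and
$z$.

Since $Q_{n+1}\asymp Q_n$, Eq.\ (\ref{factor}) now gives for all $T\ge1$
\begin{equation}
\frac1T\sum_{t<T}\int[(f^t)']^s\,dx\asymp T^{\beta(s)+\beta(1-s)-1}.
\label{average}
\end{equation}
For the uniform ensemble and $s=1-q$, the left side is the time average of
$1+(1-q)S_q$. So Eq.\ (\ref{average}) gives the exponent of every time-averaged
Tsallis entropy with $0<q<z/(z-1)$, $q\ne1$.

It also determines the Gibbs entropy. We have $\beta(0)=1$ and $\beta(1)=0$, so
the exponent in Eq.\ (\ref{average}) is $-\kappa s+O(s^2)$ with
\begin{equation}
\kappa=\beta'(1)-\beta'(0).
\end{equation}
Moreover $H_1(t)-H_1(0)=\int\rho_0\ln(f^t)'\,dx$, and Jensen's inequality gives
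\[
e^{s[H_1(t)-H_1(0)]}\le\|\rho_0\|_\infty\int[(f^t)']^s\,dx.
\]
Choosing $s=\pm1/\sqrt{\ln T}$, we obtain for all large $T$
\begin{equation}
\frac1T\sum_{t<T}\exp\frac{|H_1(t)+\kappa\ln T|}{\sqrt{\ln T}}\le C.
\end{equation}
Thus $H_1(t)/\ln t\to-\kappa$ along a set of density one, with deviations of
$H_1$ typically at most of order $\sqrt{\ln t}$. Eqs.\ (\ref{main}) and
(\ref{rare}) force $\kappa>0$.

All cells have $\mu(\Delta)\asymp1/Q_n$. The multifractal partition function
$\sum\mu(\Delta)^y|\Delta|^{-\tau}$ of Ref.\ \cite{halsey} is therefore of order
one when $y=\beta(-\tau)$, and the singularity strength is
$d\tau/dy=-1/\beta'(-\tau)$. The values $y=1$ and $y=0$ give $D_1=-1/\beta'(0)$
and $\alpha_{\rm top}=-1/\beta'(1)$. This completes the proof of
Eq.\ (\ref{main2}). At typical times $\ln_{\alpha'}W_1=t^{1+o(1)}$ exactly when
$(1-\alpha')\kappa=1$, so the dual indexes of the ensemble are
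\begin{equation}
\alpha'=1-\frac1\kappa,\qquad\alpha=2-\alpha'=1+\frac1\kappa.
\end{equation}

\section{Discussion}

The contraction proposed in Ref.\ \cite{yvr} for the quasiperiodic route does
occur, and for every irrational winding number, but it is not caused by gaps. The
uniform ensemble always has full support, and it concentrates on a set whose size
is governed by the digits of the time. At the times $F_{2n}-1$ used in
Ref.\ \cite{yvr}, all the entropies in Eq.\ (\ref{main}) stay bounded. The decay
observed there belongs to the critical trajectory and not to the ensemble. For the
same reason no index makes $\ln_{\alpha'}W_q$ extensive along all times.

The recurrences also offer an explanation of the irregular pattern in
Ref.\ \cite{mtl}, although its box count is a different observable from $V(t)$.
Eq.\ (\ref{power}) shows that a dense attractor is compatible with power-law
contraction. Eq.\ (\ref{main}) is a quantitative counterpart of the singularity of
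$\mu$ \cite{gs}, since it measures how fast Lebesgue measure separates from its
own iterates. A related dependence on Ostrowski digits is known for products of
sines over a rotation \cite{lubinsky}. The formula for $\kappa$ resembles the
Lyra-Tsallis expression $1/\alpha_{\min}-1/\alpha_{\max}$ for the sensitivity
\cite{lt}, with the ends of the spectrum replaced by the strengths typical for
$\mu$ and for length. It is the analogue for the circle of Grassberger's
$1/D_1-1$ \cite{grass}.

We have not treated period doubling or evaluated $\kappa$ numerically. For general
winding numbers our bounds fix the entropy up to constant factors. The exact
exponent has been established here only for quadratic irrationals and odd $z$.

\end{document}
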